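\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\MS}{\Sigma_A}

\title[Birkhoff spectra of parabolic rational maps]{Birkhoff spectra of parabolic rational maps via a transfer operator on a finite alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Arima's theorem on the Birkhoff spectrum of a parabolic rational map. Off an explicit interval, the spectrum obeys a conditional variational principle with a unique maximizing measure, and it is real-analytic and strictly monotone. We replace the thermodynamic formalism of an induced countable Markov shift by one estimate for the transfer operator of a finite Markov partition. The proof covers Arima's class of potentials and also every H\"older potential.
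\end{abstract}

\maketitle

\section{Introduction}
The Birkhoff averages of a continuous function split the phase space of a dynamical system into level sets. An ergodic measure sees just one of these sets, and multifractal analysis compares all of them by Hausdorff dimension. For parabolic rational maps this comparison was carried out by Arima \cite{A}. The purpose of this paper is to give a simpler proof of the main theorem of that work.

Let $R$ be a rational map of degree at least $2$, with Julia set $J$, and put $\delta:=\dim_H(J)$. We call $R$ parabolic if $R|_J$ is positively expansive but not expanding. In that case the rationally indifferent periodic points form a finite nonempty set $\Omega\subset J$. For a continuous $\phi:J\to\mathbb{R}$, the Birkhoff spectrum is
\[
b(\alpha):=\dim_H(B(\alpha)),\qquad
B(\alpha):=\Big\{x\in J:\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}\phi(R^kx)=\alpha\Big\}.
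\]
Write $M(R)$ for the invariant Borel probability measures on $J$, and $M_\Omega$ for those carried by $\Omega$. For $\mu\in M(R)$ let $h(\mu)$ be the entropy, $\lambda(\mu):=\int\log|R'|\,d\mu$ the Lyapunov exponent, and $\dim_H(\mu)$ the infimum of the dimensions of Borel sets of full measure. The integrals $\int\phi\,d\mu$, $\mu\in M(R)$, fill an interval $[\alpha_{\min},\alpha_{\max}]$.

Up to a factor, there is one $\sigma$-finite invariant measure $\mu_\delta$ equivalent to the nonatomic $\delta$-conformal measure \cite{ADU}. We take it to be a probability when it is finite. Let $F$ be the smallest interval that contains $\int\phi\,d\nu$ for every $\nu\in M_\Omega$ and, if $\mu_\delta$ is finite, also $\int\phi\,d\mu_\delta$. Finally, $\mathcal{H}$ is the class of continuous potentials whose induced potential is locally H\"older; the definition is recalled in Section \ref{sec class}. For $\phi\in\mathcal{H}$ the following is \cite[Theorem 1.1]{A}.

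\begin{thm}\label{thm main}
Let $R$ be a parabolic rational map with $\deg(R)\ge2$. Suppose that $\phi\in\mathcal{H}$, or that $\phi$ is H\"older continuous. Put $I:=(\alpha_{\min},\alpha_{\max})\setminus F$.
\begin{itemize}
\item[(M1)] For each $\alpha\in I$, exactly one ergodic $\mu_\alpha\in M(R)$ satisfies $\lambda(\mu_\alpha)>0$, $\int\phi\,d\mu_\alpha=\alpha$ and
\begin{equation}\label{eq v}
\dim_H(\mu_\alpha)=v(\alpha):=\sup\Big\{\frac{h(\mu)}{\lambda(\mu)}:\mu\in M(R),\ \lambda(\mu)>0,\ \int\phi\,d\mu=\alpha\Big\}.
\end{equation}
Furthermore $b(\alpha)=\dim_H(\mu_\alpha)$.
\item[(M2)] The spectrum $b$ is real-analytic on $I$.
\item[(M3)] On $I$ we have $b<\delta$. The spectrum increases strictly on $(\alpha_{\min},\min F)$ and decreases strictly on $(\max F,\alpha_{\max})$.
\end{itemize}
\end{thm}

The equality $b=\delta$ on $F$ is a separate theorem of \cite{A}, which we neither use nor reprove. As in \cite{A}, Theorem \ref{thm main} rests on a statement about the topological pressure $P$. Set
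\[
p(t,q):=P(-q\phi-t\log|R'|),\qquad
\N:=\Big\{(t,q)\in\mathbb{R}^2:p(t,q)>\max_{\nu\in M_\Omega}\Big(-q\int\phi\,d\nu\Big)\Big\}.
\]
The set $\N$ is open because $p$ is continuous. The next result contains \cite[Theorem 1.3]{A}.

\begin{thm}\label{thm pressure}
Let $R$ and $\phi$ be as in Theorem \ref{thm main}, and let $(t,q)\in\N$. The potential $-q\phi-t\log|R'|$ has a single equilibrium measure $\mu_{t,q}$. This measure is ergodic and $\lambda(\mu_{t,q})>0$. The function $p$ is real-analytic near $(t,q)$, with
\[
\partial_tp(t,q)=-\lambda(\mu_{t,q}),\qquad \partial_qp(t,q)=-\int\phi\,d\mu_{t,q}.
\]
If $\partial_q^2p(t,q)=0$, then $p(t,\cdot)$ is affine near $q$.
\end{thm}

Let us compare our proof with earlier ones. For uniformly expanding maps, the conditional variational principle and analyticity are due to Barreira and Saussol \cite{BS}. For interval maps with parabolic points, the variational principle was obtained by Johansson, Jordan, \"Oberg and Pollicott \cite{JJOP}, and analyticity by Iommi and Jordan \cite{IJ} and Arima \cite{A0}. The proof in \cite{A} passes to a countable Markov shift. It checks summability there using the local asymptotics at $\Omega$, and lifts Gibbs measures back to $J$. It then solves a cohomological equation to control $\partial_q^2p$, and covers $B(\alpha)$ by means of weak Gibbs measures and estimates for parabolic cylinders. We keep the domain $\N$ and the implicit function argument of \cite{BS,A}, but need none of these steps. Three observations take their place.
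\begin{enumerate}
\item On the finite Markov shift, measure regularity by the number of visits to the cells away from $\Omega$. The essential spectral radius of the transfer operator is then bounded by the exponential of a pressure in which these visits are penalized. On $\N$, the variational principle shows at once that the penalty lowers the pressure.
\item The leading eigenvalue for a complex potential is dominated by the one for its real part. This inequality alone controls $\partial_q^2p$.
\item For $\alpha\notin F$, compactness provides a maximizer in \eqref{eq v}, and a supporting line turns it into an equilibrium measure with parameters in $\N$. Moreover, orbits in $B(\alpha)$ keep leaving a neighborhood of $\Omega$, so Koebe's theorem suffices to cover $B(\alpha)$.
\end{enumerate}
First returns appear only in reading the definition of $\mathcal{H}$ and in Proposition \ref{prop full}.

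These observations have precedents. Norms that count visits to a state were used by Cyr and Sarig \cite{CS} for countable shifts. Bounding the essential spectral radius by finite rank approximation is classical \cite{Bal}, and Bomfim and Carneiro \cite{BC} use a bound of the same shape for smooth potentials of expansive local diffeomorphisms. The inequality in (2) is the ridge property from the theory of characteristic functions \cite{LO}. For H\"older potentials, uniqueness of the equilibrium measure under the gap that defines $\N$ was proved by Huneycutt and Thompson \cite{HT}, and analyticity of the pressure under the condition $P(\psi)>\sup\psi$ by Szostakiewicz, Urba\'nski and Zdunik \cite{SUZ}. We do not rely on these results.

Section \ref{sec maps} prepares the geometry and the coding. Section \ref{sec shift} treats the transfer operator. Section \ref{sec thermo} proves Theorem \ref{thm pressure} and locates the measures of full dimension. Section \ref{sec var} studies $v$, and Section \ref{sec cvp} shows that $b=v$ on $I$.

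\textbf{Notations.} We write $\mu(\psi)$ for $\int\psi\,d\mu$, and $S_n\psi$ for the $n$th Birkhoff sum under the map on whose phase space $\psi$ is being considered. We put $\osc_Ef:=\sup_{x,y\in E}|f(x)-f(y)|$. Interiors of subsets of $J$ are relative to $J$.

\section{Parabolic rational maps}\label{sec maps}
Fix a parabolic map $R$, and let $\mathrm{PC}$ be the union of the forward orbits of its critical values. We use the following published facts.
\begin{itemize}
\item[(F1)] $J$ contains no critical point, $\overline{\mathrm{PC}}\cap J=\Omega$, and $R|_J$ is topologically exact \cite[Theorems 26.2.3, 26.2.4, Corollary 24.3.5]{URM}.
\item[(F2)] (Bowen's formula.) $\delta$ is the least zero of $t\mapsto P(-t\log|R'|)$ \cite[Theorem 31.2.1]{URM}.
\item[(F3)] (Volume lemma.) If $\mu\in M(R)$ is ergodic and $\lambda(\mu)>0$, then $\dim_H(\mu)=h(\mu)/\lambda(\mu)$ \cite[Theorem 28.4.1]{URM}.
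\item[(F4)] The nonatomic $\delta$-conformal probability $m$ satisfies $m(RE)=\int_E|R'|^\delta dm$ whenever $R$ is injective on the Borel set $E$. It is conservative and ergodic \cite{ADU}. Hence every $\sigma$-finite invariant measure $\mu\ll m$ is a multiple of $\mu_\delta$ \cite[Theorem 1.5.6]{Aa}.
\end{itemize}
We also use basic ergodic theory \cite{W,PU}. In particular, entropy is finite and upper semicontinuous for a positively expansive map, so every continuous potential has an equilibrium measure.

After a M\"obius conjugation, $\infty$ is a critical value. Then $J\subset\mathbb{C}$ by (F1), and we use the Euclidean metric and derivative. This affects neither dimensions, nor exponents, nor the class of $m$. The function $\chi:=\log|R'|$ is Lipschitz on $J$.

\subsection{Expansion away from $\Omega$}
For $x\in J$ put
\[
B_n(x,r):=\{y\in J:|R^ky-R^kx|<r\text{ for }0\le k\le n\}.
\]
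The next lemma is a standard use of Koebe's theorems.

\begin{lemma}\label{lem koebe}
For each compact $K\subset J\setminus\Omega$ there are $r,C>0$ and $\kappa\in(0,1)$ with the following property. If $x\in J$, $n\ge0$ and $R^nx\in K$, then
\begin{itemize}
\item[(a)] $|(R^n)'(x)|^{-1}\le C\kappa^{N}$, where $N:=\#\{0\le k\le n:R^kx\in K\}$;
\item[(b)] $\diam B_n(x,r)\le C|(R^n)'(x)|^{-1}$, and $|(R^n)'|$ varies by a factor of at most $C$ on $B_n(x,r)$.
\end{itemize}
\end{lemma}

\begin{proof}
By (F1) there is $r_0>0$ such that the disc $B(z,2r_0)$ misses $\overline{\mathrm{PC}}$ for all $z\in K$. For $z=R^nx\in K$, let $g_{x,n}$ be the branch of $R^{-n}$ on this disc that sends $z$ to $x$. It is univalent, and it omits $\infty$ because the orbit of $\infty$ lies in $\mathrm{PC}$.

By exactness and compactness there is $M\ge1$ with $R^n(B(x,r_0/4))\supset J$ for all $x\in J$ and $n\ge M$. If $|g_{x,n}'(z)|\ge1/2$, then the image of $g_{x,n}$ contains $B(x,r_0/4)$ by the one-quarter theorem, so $R^n(B(x,r_0/4))$ misses $\Omega$ and $n<M$. Thus
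\[
|(R^n)'(x)|>2\quad\text{whenever }n\ge M\text{ and }R^nx\in K.
\]
Going backwards from time $n$, cut the orbit at every $M$th visit to $K$. We get $\lfloor(N-1)/M\rfloor$ pieces with derivative greater than $2$. The remaining initial piece also ends in $K$, so its derivative is at least $\min\{1,\min_J|R'|\}^M$. This proves (a).

Choose $\epsilon>0$ such that $R$ is injective on $B(x,\epsilon)$ for every $x\in J$. The numbers $|g_{x,n}'(z)|$ are bounded by (a). By the distortion theorem there is therefore $r\le\min\{r_0,\epsilon\}$ such that always $g_{x,n}(B(z,r))\subset B(x,\epsilon)$. Let $y\in B_n(x,r)$ and $y_k:=g_{R^kx,n-k}(R^ny)$. Then $y_n=R^ny$ and $Ry_k=y_{k+1}$, and both $y_k$ and $R^ky$ lie in $B(R^kx,\epsilon)$. Downward induction gives $y_k=R^ky$. Hence $B_n(x,r)\subset g_{x,n}(B(z,r))$, and (b) follows from the distortion theorem.
\end{proof}

\begin{lemma}\label{lem exponent}
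We have $\lambda=0$ on $M_\Omega$ and $\lambda>0$ on $M(R)\setminus M_\Omega$.
\end{lemma}

\begin{proof}
Cycles in $\Omega$ have multipliers of modulus one. If $\mu\notin M_\Omega$ is ergodic, choose a compact $K\subset J\setminus\Omega$ with $\mu(K)>0$. Lemma \ref{lem koebe}(a) and Birkhoff's theorem give $\lambda(\mu)\ge\mu(K)\log(1/\kappa)>0$. The general case follows by ergodic decomposition.
\end{proof}

\subsection{Markov partitions}
Let $j\ge1$. The map $T:=R^j$ is parabolic, with the same $J$ and $\Omega$. Call an open neighborhood $U$ of $\Omega$ in $J$ \emph{isolating} if every $T$-orbit contained in $U$ lies in $\Omega$. Small neighborhoods are isolating by expansiveness, since an orbit that stays near $\Omega$ shadows an orbit of $\Omega$.

A Markov partition is a finite cover of $J$ by cells $A_1,\dots,A_s$ with disjoint interiors. Each cell is the closure of its interior, $T$ is injective on it, and its image is a union of cells. Since $T|_J$ is open and expansive, Markov partitions with arbitrarily small cells exist \cite[Sections 4.5, 4.6]{PU}. A \emph{coding} consists of $j$, an isolating $U$, and a Markov partition whose cells have diameter less than both $\operatorname{dist}(\Omega,J\setminus U)$ and an expansive constant of $T$.

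Fix a coding. Let $(\MS,\sigma)$ be the one-sided shift in which $a'$ may follow $a$ when $A_{a'}\subset T(A_a)$. It is primitive by exactness. Words are always admissible. For a word $w=w_0\cdots w_n$, let $[w]$ be its cylinder and $A_w:=\bigcap_{k\le n}T^{-k}A_{w_k}$. Then $T^n:A_w\to A_{w_n}$ is a homeomorphism, and $\diam A_w\to0$ uniformly as $|w|\to\infty$. So there is a continuous surjection $\pi:\MS\to J$ with $\pi[w]=A_w$ and $\pi\circ\sigma=T\circ\pi$. We recall the proof of a classical fact.

\begin{lemma}\label{lem finite}
The map $\pi$ is at most $s$-to-one.
\end{lemma}

\begin{proof}
It suffices to show that words $w,w'$ of length $n+1$ with the same last letter $a$ are equal if some $x$ lies in $A_w\cap A_{w'}$. Near $T^nx$, the inverses of $T^n:A_w\to A_a$ and $T^n:A_{w'}\to A_a$ both agree with the local inverse of $T^n$ at $x$. Since $A_a$ is the closure of its interior, $A_w\cap A_{w'}$ has interior points. As $T$ is open, so does every $A_{w_k}\cap A_{w'_k}$. Hence $w=w'$.
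\end{proof}

Every $T$-invariant probability lifts to $\MS$, and an ergodic one has an ergodic lift. A finite-to-one factor map preserves the entropy of each invariant measure \cite{LW}. For $\psi\in C(J)$ put $\psi^*:=(\psi+\psi\circ R+\dots+\psi\circ R^{j-1})\circ\pi$. Writing $P_\sigma$ for the pressure on $\MS$, we obtain
\begin{equation}\label{eq lift}
P_\sigma(\psi^*)=jP(\psi).
\end{equation}
Let $H:=\{a:A_a\not\subset U\}$ and $[H]:=\bigcup_{a\in H}[a]$. By the definition of a coding,
\begin{equation}\label{eq H}
\pi[H]\cap\Omega=\emptyset,\qquad \pi(x)\in\Omega\ \text{ if no letter of $x$ is in $H$}.
\end{equation}
Let $N(w)$ be the number of indices $k$ with $w_k\in H$.

\subsection{The class $\mathcal{H}$}\label{sec class}
For $x\in\MS$ let $\rho(x):=\inf\{n\ge1:x_n\in H\}$. Where $\rho$ is finite, put $\tilde\phi(x):=S_{\rho(x)}\phi^*(x)$. A continuous $\phi$ belongs to $\mathcal{H}$ if, for some coding and some $C>0$ and $\theta\in(0,1)$,
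\begin{equation}\label{eq class}
\osc_{[w]}\tilde\phi\le C\theta^{N(w)}\quad\text{whenever }w_0\in H\text{ and }N(w)\ge2.
\end{equation}
This includes the class of \cite[Sections 2 and 3]{A}, which is defined for one particular coding. There an induced symbol is a word running from one letter of $H$ to the next, both included. Two sequences in $[w]$ that return to $[H]$ infinitely often thus share their first $N(w)-1$ induced symbols. Such sequences are dense in $[w]$, and $\tilde\phi$ is continuous on $[w]$. So local H\"older continuity in the sense of \cite{A} gives \eqref{eq class}.

For $\theta\in(0,1)$, let $\B_\theta$ be the space of continuous $f:\MS\to\mathbb{C}$ with
\[
|f|_\theta:=\sup_{|w|\ge1}\theta^{-N(w)}\osc_{[w]}f<\infty.
\]
It is a Banach algebra with norm $\|f\|_\infty+|f|_\theta$. It contains the locally constant functions and increases with $\theta$. Part (b) below is in the spirit of Sinai's cohomology lemma \cite[Lemma 1.6]{Bo}.

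\begin{lemma}\label{lem regular}
(a) If $\psi:J\to\mathbb{R}$ is H\"older continuous, then $\psi^*\in\B_\theta$ for some $\theta$.

(b) If \eqref{eq class} holds, then $\hat\phi:=\phi^*+u-u\circ\sigma\in\B_\theta$ for some continuous $u:\MS\to\mathbb{R}$.
\end{lemma}

\begin{proof}
(a) Apply Lemma \ref{lem koebe} to the map $T$ and to $K=\pi[H]$. Choose $\ell$ such that $\diam A_w<r$ when $|w|\ge\ell$. Given $w$ with $N(w)\ge\ell$, let $n\le|w|-\ell$ be maximal with $w_n\in H$. For $x\in A_w$, the set $A_w$ lies in the ball $B_n(x,r)$ of $T$, and $x$ visits $K$ at least $N(w)-\ell+1$ times up to time $n$. Hence $\diam A_w\le C'\kappa^{N(w)}$. After enlarging $C'$ this holds for all $w$. Since $\psi+\dots+\psi\circ R^{j-1}$ is H\"older continuous, (a) follows.

(b) For each letter $a$ choose a shortest word $e(a)$ such that $e(a)a$ is admissible and starts in $H$. Thus $e(a)$ is empty for $a\in H$, and otherwise only its first letter is in $H$. Put
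\[
\iota x:=e(x_0)x,\qquad u(x):=S_{|e(x_0)|}\phi^*(\iota x).
\]
Then $u$ is continuous and vanishes on $[H]$. If $\rho(x)<\infty$, then $\tilde\phi(\iota x)=u(x)+S_{\rho(x)}\phi^*(x)$, and therefore
\[
\hat\phi(x)=\begin{cases}\tilde\phi(\iota x)&\text{if }x_1\in H,\\
\tilde\phi(\iota x)-\tilde\phi(\iota\sigma x)&\text{if }x_1\notin H.\end{cases}
\]
Let $N(w)\ge2$. The set $\iota[w]$ is the cylinder of a word that starts in $H$ and has at least $N(w)$ letters in $H$. If $w_1\notin H$, the same is true of $\iota\sigma[w]$. So \eqref{eq class} gives $\osc_{[w]}\hat\phi\le2C\theta^{N(w)}$. Words with $N(w)\le1$ are covered by the boundedness of $\hat\phi$.
\end{proof}

\section{Thermodynamic formalism for the finite Markov shift}\label{sec shift}
Fix a coding and $\theta\in(0,1)$.

\begin{prop}\label{prop gap}
Let $f,f_1,\dots,f_d\in\B_\theta$ be real. Suppose that every equilibrium measure of $f$ gives positive mass to $[H]$. Then $z\mapsto P_\sigma(f+\sum_iz_if_i)$ extends from a neighborhood of $0$ in $\mathbb{R}^d$ to a holomorphic function $\Pi$ near $0$ in $\mathbb{C}^d$, and
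\begin{equation}\label{eq ridge}
\re\Pi(z)\le\Pi(\re z).
\end{equation}
\end{prop}

\begin{proof}
For $g\in\B_\theta$ let $L_g\zeta(x):=\sum_{\sigma y=x}e^{g(y)}\zeta(y)$. The operator $L_0$ is bounded on $\B_\theta$, and $L_g\zeta=L_0(e^g\zeta)$. So $L_g$ is bounded and depends holomorphically on $g$. For real continuous $g$ put $Z_n(g):=\sum_{|u|=n}\sup_{[u]}e^{S_ng}$. We use the standard formulas
\begin{equation}\label{eq growth}
\lim_{n\to\infty}Z_n(g)^{1/n}=\lim_{n\to\infty}\|L_g^n1\|_\infty^{1/n}=e^{P_\sigma(g)}.
\end{equation}

\emph{Step 1: penalizing visits lowers the pressure.} Put $g^-:=g+(\log\theta)1_{[H]}$, and let $\mu$ be an equilibrium measure of $f^-$. Then
\[
P_\sigma(f^-)=h(\mu)+\mu(f)+\mu([H])\log\theta<P_\sigma(f).
\]
Indeed, either $\mu([H])>0$, or $\mu$ is not an equilibrium measure of $f$. By continuity of the pressure, $P_\sigma(g^-)<P_\sigma(g)$ for all real $g\in\B_\theta$ near $f$. In Steps 2 and 3 we fix such a $g$ and write $L=L_g$.

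\emph{Step 2: the essential spectral radius is at most $e^{P_\sigma(g^-)}$.} Pick a point in each cylinder of length $n$. Let $E_n\zeta$ be constant on each such cylinder, with the value of $\zeta$ at the chosen point. Then $E_n$ is bounded and has finite rank. Put $\xi:=\zeta-E_n\zeta$. If $x,y\in[w]$, then $x$ and $y$ can be preceded by the same words $u$ of length $n$, and for each of them
\begin{gather*}
|\xi(ux)|\le\theta^{N(u)}|\zeta|_\theta,\qquad
|\xi(ux)-\xi(uy)|\le\theta^{N(u)+N(w)}|\zeta|_\theta,\\
|e^{S_ng(ux)}-e^{S_ng(uy)}|\le n|g|_\theta\,\theta^{N(w)}\sup_{[u]}e^{S_ng}.
\end{gather*}
Now sum over $u$, noting that $\theta^{N(u)}e^{S_ng}=e^{S_ng^-}$ on $[u]$. This gives
\[
\|L^n-L^nE_n\|\le(2+n|g|_\theta)\,Z_n(g^-).
\]
The essential spectral radius is at most $\|L^n-Q\|^{1/n}$ for any compact $Q$, and the spectrum beyond it consists of isolated eigenvalues of finite algebraic multiplicity \cite{Nu}. The claim follows from \eqref{eq growth}.

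\emph{Step 3: $e^{P_\sigma(g)}$ is an isolated, algebraically simple eigenvalue.} By \eqref{eq growth} the spectral radius of $L$ is at least $e^{P_\sigma(g)}$. So by Steps 1 and 2 there is an eigenvalue $\beta$ with $|\beta|\ge e^{P_\sigma(g)}$. The Schauder--Tychonoff theorem gives a probability $\nu$ and $c>0$ with $L^*\nu=c\nu$. Since $c^n=\nu(L^n1)$, we have $c\le e^{P_\sigma(g)}$. By primitivity, a nonzero continuous $\zeta\ge0$ has $L^n\zeta>0$ everywhere for some $n$. In particular $\nu$ has full support.

Suppose that $L\zeta=\gamma\zeta$ with $\zeta\ne0$ and $|\gamma|\ge c$. Then $L|\zeta|\ge|\gamma||\zeta|\ge c|\zeta|$, and the outer terms have the same $\nu$-integral. Hence $|\gamma|=c$ and $L|\zeta|=c|\zeta|$, so that $\zeta$ vanishes nowhere. Taking $\gamma=\beta$, we find that $c=e^{P_\sigma(g)}$ and that $c$ has a positive eigenfunction $\zeta_0\in\B_\theta$. Taking $\gamma=c$, we find that the eigenspace of $c$ is a line, because a larger one would contain a nonzero function with a zero. There is no Jordan block, since $\nu\circ(L-c)=0$ while $\nu(\zeta_0)>0$.

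\emph{Step 4: perturbation.} Put $g_z:=f+\sum_iz_if_i$. By Step 3 and analytic perturbation theory \cite[Chapter VII]{K}, there is a disc about $e^{P_\sigma(f)}$ in which $L_{g_z}$ has, for small $z$, exactly one spectral value $\Lambda(z)$. It is an eigenvalue and is holomorphic in $z$. For small real $z$, the number $e^{P_\sigma(g_z)}$ lies in this disc and is an eigenvalue by Step 3, so it equals $\Lambda(z)$. Let $\Pi:=\log\Lambda$, with the branch that is real at $0$. If $\zeta$ is an eigenfunction for $\Lambda(z)$, then
\[
|\Lambda(z)|^n\|\zeta\|_\infty=\|L_{g_z}^n\zeta\|_\infty\le\|L_{g_{\re z}}^n1\|_\infty\|\zeta\|_\infty .
\]
By \eqref{eq growth} this yields \eqref{eq ridge}.
\end{proof}

\begin{lemma}\label{lem ridge}
Let $\Pi$ be holomorphic near $0\in\mathbb{C}$, real on $\mathbb{R}$, and subject to \eqref{eq ridge}. If $\Pi''(0)=0$, then $\Pi$ is affine near $0$.
\end{lemma}

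\begin{proof}
Subtracting $\Pi(0)+\Pi'(0)z$ preserves \eqref{eq ridge}. If the remainder is not zero, it equals $cz^k+O(z^{k+1})$ with $k\ge3$ and real $c\ne0$. Among the $k$ solutions of $cz^k=|c|$, one is not real. Apply \eqref{eq ridge} at $\epsilon z$ for this solution, divide by $\epsilon^k$, and let $\epsilon\downarrow0$. We get $|c|\le c(\re z)^k$, which is impossible since $|\re z|<1$.
\end{proof}

\section{Thermodynamic formalism for parabolic rational maps}\label{sec thermo}
From now on $\phi$ is as in Theorem \ref{thm main}.

\begin{proof}[Proof of Theorem \ref{thm pressure}]
If $\phi\in\mathcal{H}$, take a coding for which \eqref{eq class} holds, and take $\hat\phi$ from Lemma \ref{lem regular}(b). If $\phi$ is H\"older continuous, take any coding and $\hat\phi:=\phi^*$. Let $g:J\to\mathbb{R}$ be Lipschitz. By Lemma \ref{lem regular}, the functions $\hat\phi$, $\chi^*$ and $g^*$ lie in a common $\B_\theta$. By \eqref{eq lift}, for all real $t',q',\epsilon$,
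\begin{equation}\label{eq three}
jP(-q'\phi-t'\chi+\epsilon g)=P_\sigma(-q'\hat\phi-t'\chi^*+\epsilon g^*).
\end{equation}

Suppose that an equilibrium measure $\mu^*$ of $f:=-q\hat\phi-t\chi^*$ has $\mu^*([H])=0$. By \eqref{eq H}, $\pi_*\mu^*$ is carried by the finite set $\Omega$, so $h(\mu^*)=0$. The measure $\nu:=\frac1j\sum_{i<j}R^i_*\pi_*\mu^*$ belongs to $M_\Omega$, and $jp(t,q)=\mu^*(f)=-jq\nu(\phi)$. This contradicts $(t,q)\in\N$. Thus Proposition \ref{prop gap} applies, and \eqref{eq three} is real-analytic in $(t',q',\epsilon)$ near $(t,q,0)$. In particular $p$ is real-analytic near $(t,q)$, and Lemma \ref{lem ridge} gives the assertion about $\partial_q^2p$.

Let $\mu$ be any equilibrium measure of $\psi:=-q\phi-t\chi$. Then $P(\psi+\epsilon g)\ge P(\psi)+\epsilon\mu(g)$ for all $\epsilon$, whence
\[
\mu(g)=\frac{d}{d\epsilon}P(\psi+\epsilon g)\Big|_{\epsilon=0}.
\]
Lipschitz functions determine a measure, so $\mu$ is unique. The same argument in the directions $-\chi$ and $-\phi$ gives the two derivatives of $p$. The equilibrium measures form a face of $M(R)$, so $\mu$ is extreme, that is, ergodic. Finally $\mu\notin M_\Omega$ by the definition of $\N$, and so $\lambda(\mu)>0$ by Lemma \ref{lem exponent}.
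\end{proof}

Since $P(-t\chi)\ge0$ for all $t$ (test with $M_\Omega$), (F2) says that
\begin{equation}\label{eq bowen}
h(\mu)\le\delta\lambda(\mu)\ \text{ for all }\mu\in M(R),\qquad p(t,0)>0\ \text{ for }t<\delta.
\end{equation}
The next proposition explains the role of $F$. It also follows from the general results of Ledrappier and Dobbs \cite{D}. We give a direct proof, modelled on Bowen's uniqueness argument \cite[Theorem 1.22]{Bo}.

\begin{prop}\label{prop full}
If $\mu\in M(R)$ and $h(\mu)=\delta\lambda(\mu)$, then $\mu(\phi)\in F$.
\end{prop}

\begin{proof}
By \eqref{eq bowen}, almost every ergodic component of $\mu$ satisfies the same equality. As $F$ is a closed interval, we may assume that $\mu$ is ergodic and $\mu\notin M_\Omega$. By (F4) it is enough to prove $\mu\ll m$, for then $\mu_\delta$ is finite and equals $\mu$.

Take an isolating $U$ for $R$, and let $r$ be given by Lemma \ref{lem koebe} for $K=J\setminus U$. Use a coding with $j=1$, this $U$, and cells of diameter less than $r$. Each cell has positive $m$-measure, by exactness and conformality. If $w=w_0\cdots w_\ell$ ends in $H$, then $A_w\subset B_\ell(x,r)$ for some $x$ with $R^\ell x\in K$. Since $R^\ell$ maps $A_w$ bijectively onto a cell, Lemma \ref{lem koebe}(b) gives
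\begin{equation}\label{eq conformal}
-\log m(A_w)\le\delta S_\ell\chi(y)+C_0\qquad(y\in A_w),
\end{equation}
with $C_0$ independent of $w$.

Let $\mu^*$ be an ergodic lift of $\mu$. By \eqref{eq H}, $a:=\mu^*([H])>0$. Put $\tilde\mu:=\mu^*|_{[H]}/a$. Let $W_n$ be the set of words that begin and end in $H$ and have $N(w)=n+1$. The cylinders of $W_1$ form a generating partition for the first return map to $[H]$, and those of $W_n$ form its $n$-fold refinement. The partition has finite entropy, because $\tilde\mu(\rho)<\infty$ and at most $s^{k+1}$ of its words have return time $k$. Abramov's formula, and Kac's formula applied to \eqref{eq conformal}, give respectively
\[
-\sum_{w\in W_n}\tilde\mu[w]\log\tilde\mu[w]\ge\frac{nh(\mu)}{a},\qquad
-\sum_{w\in W_n}\tilde\mu[w]\log m(A_w)\le\frac{n\delta\lambda(\mu)}{a}+C_0.
\]
Since $h(\mu)=\delta\lambda(\mu)$, subtraction yields
\begin{equation}\label{eq relative}
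\sum_{w\in W_n}\tilde\mu[w]\log\frac{\tilde\mu[w]}{m(A_w)}\le C_0\qquad(n\ge1).
\end{equation}

Let $E\subset J$ be compact with $m(E)=0$. Let $a_n$ and $\epsilon_n$ be the sums of $\tilde\mu[w]$ and of $m(A_w)$ over those $w\in W_n$ for which $A_w$ meets $E$. By Lemma \ref{lem finite}, no point lies in more than $s$ of the sets $A_w$, $w\in W_n$. Their diameters tend to zero, so $\epsilon_n\to0$. Apply the log-sum inequality to these words and, separately, to the rest of $W_n$. Then \eqref{eq relative} gives $a_n\log(1/\epsilon_n)\le C_0+\log(2s)$. Hence $\tilde\mu(\pi^{-1}E)\le a_n\to0$, and by regularity $\pi_*\tilde\mu\ll m$.

Now let $E$ be a Borel set with $\mu(E)>0$. By ergodicity $\bigcup_kR^{-k}E$ has full measure for $\mu$, hence for $\pi_*\tilde\mu$. So $m(R^{-k}E)>0$ for some $k$, and $m(E)>0$ by conformality.
\end{proof}

\section{Variational Birkhoff spectrum}\label{sec var}
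Replacing $\phi$ by $-\phi$ exchanges the two sides of $F$. We may therefore assume, in this section and the next, that
\[
\alpha_{\min}<\alpha<\min F.
\]

\begin{prop}\label{prop multiplier}
Put $v:=v(\alpha)$. Then $v<\delta$ and $\{v\}\times(0,\infty)\subset\N$. There is $q>0$ such that $p(v,q)+q\alpha=0$, and $\mu_{v,q}$ is the only measure at which the supremum in \eqref{eq v} is attained.
\end{prop}

\begin{proof}
The set $\{\mu\in M(R):\mu(\phi)=\alpha\}$ is compact, nonempty and disjoint from $M_\Omega$. On it $\lambda>0$, so $h/\lambda$ is upper semicontinuous and attains its supremum $v$. Let $\mu_\alpha$ be any maximizer. By \eqref{eq bowen} and Proposition \ref{prop full}, $v<\delta$. For $q'>0$, testing with $\mu_\alpha$ gives
\[
p(v,q')\ge-q'\alpha>\max_{\nu\in M_\Omega}(-q'\nu(\phi)),
\]
so $(v,q')\in\N$.

The function $a\mapsto\sup\{h(\mu)-v\lambda(\mu):\mu(\phi)=a\}$ is finite and concave on $[\alpha_{\min},\alpha_{\max}]$, and it vanishes at the interior point $\alpha$. A supporting line at $\alpha$ provides $q\in\mathbb{R}$ with
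\begin{equation}\label{eq support}
h(\mu)-v\lambda(\mu)\le q(\mu(\phi)-\alpha)\qquad(\mu\in M(R)).
\end{equation}
Equality holds for every maximizer. Hence $p(v,q)=-q\alpha$, and every maximizer is an equilibrium measure of $-q\phi-v\chi$. Taking $\mu\in M_\Omega$ in \eqref{eq support} shows $q\ge0$. Also $q\ne0$, because $p(v,0)>0$ by \eqref{eq bowen}. So $(v,q)\in\N$, and Theorem \ref{thm pressure} identifies every maximizer with $\mu_{v,q}$.
\end{proof}

\begin{prop}\label{prop analytic}
The function $v(\cdot)$ is real-analytic near $\alpha$, and $v'(\alpha)=q/\lambda(\mu_\alpha)>0$.
\end{prop}

\begin{proof}
Since $\mu_{v,q}(\phi)=\alpha$, the triple $(a,t,q')=(\alpha,v,q)$ solves
\begin{equation}\label{eq system}
p(t,q')+q'a=0,\qquad\partial_qp(t,q')+a=0.
\end{equation}
The function $q'\mapsto p(v,q')+q'\alpha$ is real-analytic on $(0,\infty)$, and it vanishes at $q$ together with its derivative. If $\partial_q^2p(v,q)=0$, it is affine near $q$ by Theorem \ref{thm pressure}, hence zero on $(0,\infty)$. By continuity this contradicts $p(v,0)>0$. So $\partial_q^2p(v,q)\neq0$.

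At $(\alpha,v,q)$, the Jacobian determinant of \eqref{eq system} with respect to $(t,q')$ is $\partial_tp\cdot\partial_q^2p=-\lambda(\mu_\alpha)\,\partial_q^2p\ne0$. The implicit function theorem gives a real-analytic solution $(t(a),q(a))\in\N$ for $a$ near $\alpha$. By the first equation, $h(\mu)\le t(a)\lambda(\mu)$ whenever $\mu(\phi)=a$. By the second, $\mu_{t(a),q(a)}$ is such a measure, and for it equality holds. Thus $t(a)=v(a)$. Differentiating the first equation and using the second, we get $-\lambda(\mu_\alpha)v'(\alpha)+q=0$.
\end{proof}

\section{Conditional variational principle}\label{sec cvp}
We keep $\alpha$, $v$, $q$ and $\mu_\alpha=\mu_{v,q}$ from Proposition \ref{prop multiplier}.

\begin{prop}\label{prop dimension}
We have $b(\alpha)=\dim_H(\mu_\alpha)=v$.
\end{prop}

\begin{proof}
The measure $\mu_\alpha$ is ergodic, so $\mu_\alpha(B(\alpha))=1$. By (F3), $b(\alpha)\ge\dim_H(\mu_\alpha)=v$.

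Let $t>v$ and $\psi:=q(\alpha-\phi)-t\chi$. The function $p(\cdot,q)$ is nonincreasing by Lemma \ref{lem exponent}, and its derivative at $v$ is negative. Hence $P(\psi)=p(t,q)+q\alpha=-3\epsilon$ for some $\epsilon>0$. Take an isolating $U$ for $R$, let $r$ and $C$ be given by Lemma \ref{lem koebe} for $K=J\setminus U$, and put
\[
Y_n:=\{x\in J:R^nx\in K,\ q(S_n\phi(x)-n\alpha)\le\epsilon n\}.
\]
An orbit that eventually stays in $U$ lands in $\Omega$, so its Birkhoff average belongs to $F$. Therefore each point of $B(\alpha)$ lies in infinitely many $Y_n$.

Choose a maximal set $X_n\subset Y_n$ such that $y\notin B_n(x,r)$ for distinct $x,y\in X_n$. The balls $B_n(x,r)$, $x\in X_n$, cover $Y_n$. On $Y_n$ we have $-tS_n\chi\le S_n\psi+\epsilon n$. By Lemma \ref{lem koebe}(b) and the description of pressure by separated sets, for large $n$,
\[
\sum_{x\in X_n}(\diam B_n(x,r))^t\le C^te^{\epsilon n}\sum_{x\in X_n}e^{S_n\psi(x)}\le C^te^{\epsilon n}e^{n(P(\psi)+\epsilon)}=C^te^{-\epsilon n}.
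\]
This is summable in $n$, so $B(\alpha)$ has zero $t$-dimensional Hausdorff measure. Letting $t\downarrow v$ gives $b(\alpha)\le v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
By (F3), an ergodic measure with the properties listed in (M1) attains the supremum in \eqref{eq v}. So (M1) follows from Propositions \ref{prop multiplier} and \ref{prop dimension}, which also give $b(\alpha)=v(\alpha)<\delta$. By Proposition \ref{prop analytic}, $b$ is real-analytic with $b'>0$ on $(\alpha_{\min},\min F)$. The same results for $-\phi$ treat $(\max F,\alpha_{\max})$, where $b'<0$. This proves (M2) and (M3).
\end{proof}

\end{document}
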